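# A DIRECT PROOF OF THE COMPLETE CLASS THEOREM FOR PREDICTIVE DENSITY ESTIMATION

Claude

*Autonomous unpublished manuscript*

Suppose that $X\sim N_p(\mu,v_xI)$ is observed and that the density of an independent $Y\sim N_p(\mu,v_yI)$ is to be estimated under Kullback–Leibler loss. Brown, George and Xu [*Ann. Statist.* **36** (2008) 1156–1170] proved that the generalized Bayes rules form a complete class for this problem. We give a short proof that rests on Helly's selection theorem, Fatou's lemma and the concavity of the logarithm. We also give a short proof of their admissibility theorem, which shows that its growth condition alone is sufficient.

**1. Introduction.** Suppose that an observation $X\sim N_p(\mu,v_xI)$ and a future value $Y\sim N_p(\mu,v_yI)$ are independent given $\mu\in R^p$. The positive variances $v_x,v_y$ are known and $\mu$ is not. Write $p(x|\mu)$ and $p(y|\mu)$ for the two densities.

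A procedure is a measurable function $\hat p(y|x)\ge0$ with $\int\hat p(y|x)\,dy=1$ for each $x$. Randomization is allowed: $\hat p$ may also depend on an auxiliary uniform variable, independent of $(X,Y)$, which is omitted from the notation and averaged over in every expectation. Procedures that agree almost everywhere are identified. The Kullback–Leibler (KL) risk is

$$
R_{\rm KL}(\mu,\hat p)=E_\mu\log\frac{p(Y|\mu)}{\hat p(Y|X)}\in[0,\infty].\tag{1}
$$

This is well defined because the negative part of the integrand is at most $\hat p(Y|X)/p(Y|\mu)$, which has mean one. One procedure dominates another if its risk is nowhere larger and somewhere smaller, and an undominated procedure is admissible. A class is complete if every procedure outside it is dominated by one inside it. By strict concavity of the logarithm, if $\hat p_1\ne\hat p_2$ and both have finite risk at $\mu$, then

$$
R_{\rm KL}\Big(\mu,\frac{\hat p_1+\hat p_2}{2}\Big)<\frac{R_{\rm KL}(\mu,\hat p_1)+R_{\rm KL}(\mu,\hat p_2)}{2}.\tag{2}
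$$

For a Borel measure $M$ on $R^p$, put

$$
m_M(x)=\int p(x|\mu)\,M(d\mu),\qquad m_M(x,y)=\int p(x|\mu)p(y|\mu)\,M(d\mu).
$$

We call $M$ a prior if $M\neq0$ and $m_M(x)<\infty$ for every $x$. Its generalized Bayes rule is

$$
\hat p_M(y|x)=\frac{m_M(x,y)}{m_M(x)},\tag{3}
$$

and the average risk of a procedure is $B_{\rm KL}(M,\hat p)=\int R_{\rm KL}(\mu,\hat p)\,M(d\mu)$.

Aitchison (1975) proved that (3) minimizes the average risk when $M$ is proper. Komaki (2001) and George, Liang and Xu (2006) found that shrinkage improves on the uniform prior when $p\ge3$, just as in estimating $\mu$ under quadratic loss. For quadratic loss, the theorem that admissible estimators are generalized Bayes goes back to Sacks (1963) and Brown (1971). Brown, George and Xu (2008), hereafter BGX, established the predictive version: the rules (3) form a complete class (their Theorem 5).

The BGX proof truncates the action space, embeds it in a weak\* compact set, proves lower semicontinuity of the loss on that set, and eliminates randomization. It then adapts Theorem 4A.12 of Brown (1986) to represent an admissible procedure as a limit of Bayes rules, and identifies the limit by a continuity theorem for Laplace transforms. We know of no other proof for the normal model.

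The proof given here needs no topology on actions or procedures, no minimax or separation theorem, and no general theorem on limits of Bayes rules. Given $\hat p$, we choose finitely supported priors that nearly minimize its excess average risk. Adding a small point mass cannot push this excess below its infimum, and that observation bounds the risk at the location of the point mass. Fatou's lemma carries the bound to a limiting prior.

The closest earlier argument is that of Komaki (2011), to whom we owe the idea of minimizing the excess risk and varying the prior toward a point mass. He treats finite sample spaces, takes exact minimizers over compact sets of probability measures, and differentiates. His conclusion is that *limits* of Bayes rules are essentially complete. We normalize priors by $m_M(0)$ rather than by total mass, and use approximate minimizers. This removes the need for continuity and differentiability of the excess risk, and it leads to an actual prior on the noncompact parameter space. The excess risk also underlies the admissibility criterion of Stein (1955), and taking a step of size $1/n$ from a $1/n^2$-minimizer is a device familiar from Ekeland (1974).

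In Section 2 we reprove and strengthen the sufficient condition for admissibility in BGX. Section 3, which can be read independently of Section 2, proves the complete class theorem.

**2. A sufficient condition for admissibility.** Theorem 2 of BGX states that $\hat p_M$ is admissible if $M$ has a density satisfying the growth and asymptotic flatness conditions of Brown and Hwang (1982). Its proof passes through quadratic risk. We follow the method of Blyth (1951) as well, but work with KL risk directly, through the following inequality.

LEMMA 1. *Let $M$ be a prior, and suppose that $R_{\rm KL}(\mu,\hat p)\le R_{\rm KL}(\mu,\hat p_M)<\infty$ for all $\mu$. Let $h>0$ satisfy $\int E_\mu h(X)\,M(d\mu)<\infty$, and put*

$$
\Phi_h(\mu,x)=h(\mu)\log\frac{h(\mu)}{h(x)}-h(\mu)+h(x)\ \ge 0 .
$$

*Then*

$$
\int h(\mu)\,[R_{\rm KL}(\mu,\hat p_M)-R_{\rm KL}(\mu,\hat p)]\,M(d\mu)\le\int E_\mu\Phi_h(\mu,X)\,M(d\mu).\tag{4}
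$$

PROOF. Let $T=\hat p(Y|X)/\hat p_M(Y|X)$. The inequality $\log t\le t-1$ at $t=h(X)T/h(\mu)$ gives

$$
h(\mu)\log T+h(X)\le\Phi_h(\mu,X)+h(X)T .
$$

Take $E_\mu$. The four resulting terms are nonnegative, so they may be integrated separately against $M$. By (3),

$$
\int E_\mu[h(X)T]\,M(d\mu)=\int h(x)m_M(x)\,dx=\int E_\mu h(X)\,M(d\mu)<\infty .
$$

Cancelling these two terms leaves (4). $\square$

THEOREM 1. *Let $M$ be a nonzero, locally finite measure that satisfies the growth condition*

$$
\int_{\|\mu\|>1}\frac{M(d\mu)}{\|\mu\|^2\log^2(\|\mu\|\vee2)}<\infty.\tag{5}
$$

*Then $M$ is a prior, and $\hat p_M$ has finite risk and is admissible.*

PROOF. Put $\rho(z)=e+\|z\|$, $\ell=\log\rho$ and $w=(\rho\ell)^{-2}$. Then $\rho^{-4}\le w$, and $\int w\,dM<\infty$ by (5) and local finiteness. Both $\rho$ and $\ell$ are 1-Lipschitz and at least 1, so

$$
\frac{\rho(z)}{\rho(z')}\le1+\|z-z'\|,\qquad\frac{\ell(z)}{\ell(z')}\le1+\|z-z'\|.\tag{6}
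$$

For some constant $K$, it follows that $p(x|\mu)\le K(1+\|x-\mu\|)^{-4}\le K\rho(x)^4w(\mu)$. Hence $m_M(x)=O(\rho(x)^4)$, and $M$ is a prior. The inequality $\|x-\mu\|^2\le2\|x\|^2+2\|\mu\|^2$ and its analogue for $y$ give $m_M(x,y)\ge c\exp(-\|x\|^2/v_x-\|y\|^2/v_y)$ for some $c>0$. Thus $-\log\hat p_M$ grows at most quadratically, and $\hat p_M$ has finite risk.

Let $h_n=\exp(-\ell^2/n)$ and $Z=\|X-\mu\|$. The law of $Z$ is free of $\mu$ and has finite moments of all orders. Since $\ell^2/n\ge4\ell-4n$,

$$
h_n(X)\le e^{4n}\rho(X)^{-4}\le e^{4n}(1+Z)^4w(\mu),
$$

so $h_n$ satisfies the hypothesis of Lemma 1. With $s=\ell^2(\mu)/n$ and $t=\ell^2(X)/n$, Taylor's formula gives a $\xi$ between $s$ and $t$ such that

$$
\Phi_{h_n}(\mu,X)=e^{-t}-e^{-s}+e^{-s}(t-s)=\tfrac12(t-s)^2e^{-\xi}.
$$

This tends to zero as $n\to\infty$. Because $e^{-\xi}\le2/\xi^2$, it also obeys a bound free of $n$:

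$$
\Phi_{h_n}(\mu,X)\le\left(\frac{\ell^2(X)-\ell^2(\mu)}{\min\{\ell^2(X),\ell^2(\mu)\}}\right)^2\le4(1+Z)^{10}w(\mu).
$$

For the last step, the mean value theorem and (6) give $|\ell^2(X)-\ell^2(\mu)|\le2Z(1+Z)^2\ell(\mu)/\rho(\mu)$, while the minimum is at least $\ell^2(\mu)/(1+Z)^2$. By dominated convergence, the right side of (4) with $h=h_n$ tends to zero.

Suppose that $\hat p$ dominates $\hat p_M$. By (2),

$$
d(\mu)=R_{\rm KL}(\mu,\hat p_M)-R_{\rm KL}\big(\mu,(\hat p+\hat p_M)/2\big)>0
$$

for every $\mu$. Lemma 1, applied to $(\hat p+\hat p_M)/2$, yields

$$
0<\int h_1(\mu)d(\mu)\,M(d\mu)\le\int h_n(\mu)d(\mu)\,M(d\mu)\to0,
$$

a contradiction. $\square$

Theorem 1 contains Theorem 2 and Corollary 2 of BGX, and requires neither a density nor a flatness condition.

EXAMPLE 1. Summing over dyadic shells shows that (5) holds whenever $M\{\|\mu\|\le r\}=O(r^2)$ as $r\to\infty$. This covers the uniform prior for $p\le2$ and the harmonic prior $\|\mu\|^{2-p}d\mu$ for $p\ge3$. It also covers priors without a density, such as counting measure on $\mathbb Z^2$.

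Several earlier treatments are related to this one. Eaton (1992) bounds the excess risk in quadratically regular problems by a quantity involving only the model and the prior, and Lemma 1 plays that role here. Its proof is the standard variational bound for entropy, used for instance by Holley and Stroock (1987). Smooth, untruncated weights appear in Maruyama and Takemura (2008), and Komaki (2026) uses weights of the form $\exp(-\ell^2/n)$, with $\ell$ the logarithm of a scale parameter, for prediction in Gamma models. Maruyama and Strawderman (2021) give a growth criterion for normal scale mixture priors under quadratic loss, and Takanashi and McAlinn (2026) study KL admissibility through recurrence.

**3. A complete class theorem.** Section 3.1 states two elementary lemmas, both proved in the Appendix. Section 3.2 uses them to construct a dominating prior.

3.1. *Preliminary lemmas.* The first lemma is the optimality property of Aitchison (1975), in the only case we need.

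LEMMA 2. *If $G$ is a finitely supported prior, then $B_{\rm KL}(G,\hat p_G)\le B_{\rm KL}(G,\hat p)$ for every procedure $\hat p$.*

Let $k(\mu)$ be the value of $p(x|\mu)$ at $x=0$. For a measure $M$, write

$$
\tilde M(d\mu)=k(\mu)M(d\mu).
$$

Then $\tilde M$ determines $M$ and has total mass $m_M(0)$. Finite measures $\nu_n$ converge *vaguely* to a finite measure $\nu$ if $\int f\,d\nu_n\to\int f\,d\nu$ for every continuous $f$ vanishing at infinity. Helly's selection theorem states that any sequence of probability measures on $R^p$ has a vaguely convergent subsequence. The limit may lose mass and may even be zero.

LEMMA 3. *Let $H_n$ be priors such that $m_{H_n}(0)\to1$ and $\tilde H_n\to\tilde M$ vaguely. If $\liminf_nR_{\rm KL}(\theta,\hat p_{H_n})<\infty$ for some $\theta$, then $M$ is a prior and*

$$
R_{\rm KL}(\theta,\hat p_M)\le\liminf_nR_{\rm KL}(\theta,\hat p_{H_n}).
$$

The lemma does not require convergence of the denominators in (3). Mass escaping to infinity can only make them larger than $m_M(x)$, which is the favorable direction.

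3.2. *The main theorems.* We first show that the risk of any procedure can be matched by a generalized Bayes rule. There are three steps:

(i) Nearly minimize the excess average risk, and extract a limit $M$.

(ii) Add a small point mass at $\theta$ to bound the risk at $\theta$.

(iii) Transfer this bound to $M$ by Lemma 3.

THEOREM 2. *For every procedure $\hat p$, randomized or not, there is a prior $M$ such that $R_{\rm KL}(\mu,\hat p_M)\le R_{\rm KL}(\mu,\hat p)$ for all $\mu\in R^p$.*

PROOF. Let $D=\{\mu:R_{\rm KL}(\mu,\hat p)<\infty\}$. If $D$ is empty, any prior will do, so assume it is not.

(i) For a prior $G$ supported on a finite subset of $D$, define the excess risk

$$
\Delta(G)=B_{\rm KL}(G,\hat p)-B_{\rm KL}(G,\hat p_G).
$$

By Lemma 2, $0\le\Delta(G)<\infty$. Also $\Delta(cG)=c\Delta(G)$ for $c>0$. Let $\gamma$ be the infimum of $\Delta(G)$ over all such $G$ with $m_G(0)\ge1$. Scaling $G$ down does not increase $\Delta(G)$, so we can choose $G_n$ with

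$$
m_{G_n}(0)=1,\qquad\Delta(G_n)\le\gamma+n^{-2}.
$$

The $\tilde G_n$ are probability measures. By Helly's theorem there is a measure $M$ such that $\tilde G_n\to\tilde M$ vaguely along a subsequence, to which we now restrict $n$.

(ii) Fix $\theta\in D$, and let $H_n=G_n+n^{-1}\delta_\theta$, where $\delta_\theta$ is the unit mass at $\theta$. This prior is supported on a finite subset of $D$ and has $m_{H_n}(0)\ge1$. By Lemma 2, $B_{\rm KL}(H_n,\hat p_{H_n})$ is finite and $B_{\rm KL}(G_n,\hat p_{H_n})\ge B_{\rm KL}(G_n,\hat p_{G_n})$. Therefore

$$
\begin{aligned}
\gamma\le\Delta(H_n)&=B_{\rm KL}(G_n,\hat p)-B_{\rm KL}(G_n,\hat p_{H_n})+n^{-1}\big[R_{\rm KL}(\theta,\hat p)-R_{\rm KL}(\theta,\hat p_{H_n})\big]\\
&\le\gamma+n^{-2}+n^{-1}\big[R_{\rm KL}(\theta,\hat p)-R_{\rm KL}(\theta,\hat p_{H_n})\big].
\end{aligned}
$$

That is,

$$
R_{\rm KL}(\theta,\hat p_{H_n})\le R_{\rm KL}(\theta,\hat p)+n^{-1}.\tag{7}
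$$

(iii) The added mass tends to zero, so $m_{H_n}(0)\to1$ and $\tilde H_n\to\tilde M$ vaguely. By (7) and Lemma 3, $M$ is a prior and $R_{\rm KL}(\theta,\hat p_M)\le R_{\rm KL}(\theta,\hat p)$. Since $M$ was chosen before $\theta$, this holds throughout $D$. Outside $D$ the inequality is automatic. $\square$

THEOREM 3. *The generalized Bayes rules form a complete class. Moreover, if $\hat p$ is not generalized Bayes, the dominating rule can be chosen to have strictly smaller risk at every $\mu$ where $R_{\rm KL}(\mu,\hat p)<\infty$.*

PROOF. Suppose that $\hat p$ is not generalized Bayes. If its risk is identically infinite, it is dominated by $\hat p_{\delta_0}$, whose risk is $\|\mu\|^2/(2v_y)$. Otherwise take $M$ from Theorem 2. Since $\hat p\ne\hat p_M$, (2) shows that $(\hat p+\hat p_M)/2$ has strictly smaller risk than $\hat p$ wherever the latter risk is finite. Now apply Theorem 2 to $(\hat p+\hat p_M)/2$. $\square$

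The two intermediate theorems of BGX, their Theorems 3 and 4, now follow as consequences.

COROLLARY 1. *The nonrandomized procedures form a complete class. Every admissible procedure is a pointwise limit of Bayes rules for finitely supported priors, and the convergence is also weak\* in $y$ for each $x$.*

PROOF. The first statement holds because the rules (3) are nonrandomized. For the second, an admissible procedure is some $\hat p_M$ by Theorem 3. Restrict $M$ to the ball of radius $j$, divide the ball into finitely many cells, and move the mass of each cell to one of its points. Call the result $M_j$. The functions $p(x|\mu)$ and $p(x|\mu)p(y|\mu)$ are Lipschitz in $\mu$, uniformly in $x$ and $y$. With small enough cells, the move therefore changes both marginals by at most $1/j$. Hence $\hat p_{M_j}\to\hat p_M$ pointwise. These rules are all bounded by $(2\pi v_y)^{-p/2}$, so dominated convergence gives weak\* convergence. $\square$

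## APPENDIX

We prove here the two lemmas of Section 3.1.

PROOF OF LEMMA 2. Since $\log t\le t-1$,

$$
\log\frac{p(Y|\mu)}{\hat p_G(Y|X)}\le\log\frac{p(Y|\mu)}{\hat p(Y|X)}+\frac{\hat p(Y|X)}{\hat p_G(Y|X)}-1 .
$$

Take $E_\mu$ and integrate against $G$. By (3), the last two terms contribute $\iint m_G(x)\hat p(y|x)\,dy\,dx-G(R^p)=0$. $\square$

PROOF OF LEMMA 3. Pass to a subsequence along which the risks converge to their lower limit. Passing to a further subsequence, we may assume that a single closed orthant $O$ carries at least the fraction $2^{-p}$ of the mass of every $\tilde H_n$. We use the identity

$$
p(x|\mu)=e^{-\|x\|^2/(2v_x)}\,e^{x\cdot\mu/v_x}\,k(\mu).\tag{8}
$$

The function $\mu\mapsto e^{x\cdot\mu/v_x}p(y|\mu)$ is continuous and vanishes at infinity. Thus (8) and vague convergence give

$$
m_{H_n}(x,y)\to m_M(x,y)<\infty\qquad\text{for all }x,y.
$$

Put $a(x)=\liminf_nm_{H_n}(x)\in[0,\infty]$. Integrating over $y$, Fatou's lemma gives $m_M(x)\le a(x)$. Also $a>0$ on $O$, by (8) and the fact that $x\cdot\mu\ge0$ for $x,\mu\in O$.

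Let $\bar p(y|x)=\limsup_n\hat p_{H_n}(y|x)$. Then

$$
\bar p(y|x)=\frac{m_M(x,y)}{a(x)}\qquad\text{whenever }a(x)>0,\tag{9}
$$

where the ratio is zero if $a(x)=\infty$. Every $\hat p_{H_n}$ is at most $(2\pi v_y)^{-p/2}$, so the integrands in (1) have a common integrable lower bound. Fatou's lemma yields

$$
E_\theta\log\frac{p(Y|\theta)}{\bar p(Y|X)}\le\lim_nR_{\rm KL}(\theta,\hat p_{H_n})<\infty.\tag{10}
$$

In particular, $\bar p>0$ almost everywhere.

Applying (9) for $x\in O$ shows that $M\ne0$. Hence $a(x)\ge m_M(x)>0$ for every $x$, and (9) holds everywhere. Positivity of $\bar p$ now forces $m_M(x)\le a(x)<\infty$ for almost every $x$. The set where $m_M$ is finite is convex, by (8) and the convexity of $x\mapsto e^{x\cdot\mu/v_x}$. Since its complement is null, this set is all of $R^p$.

Thus $M$ is a prior. Finally, (9) and $a\ge m_M$ give $\bar p\le\hat p_M$, so the left side of (10) is at least $R_{\rm KL}(\theta,\hat p_M)$. $\square$
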